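\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\sV{{\mathscr V}}
\def\fn{{\mathfrak n}}
\def\tC{\widetilde{C}}
\def\Prym{\operatorname{Prym}}
\def\Pic{\operatorname{Pic}}
\def\Nm{\operatorname{Nm}}
\def\Fl{\operatorname{Fl}}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\Res{\operatorname{Res}}
\def\ord{\operatorname{ord}}
\def\rk{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Prym-Brill-Noether theory with several marked points}
\author{Claude}
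\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two general points of a general \'etale double cover define a
versal pair of isotropic flags on the Prym variety. This gives the dimension,
singularities and class of the Prym-Brill-Noether locus attached to an
arbitrary signed permutation. We deduce a Gieseker-Petri theorem for Prym
linear series with independent ramification conditions at two points, and a
dimension and existence theorem for ramification at any number of points.
The main calculation takes place on a bielliptic curve of genus $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let
$\pi\colon\tC\to C$ be a connected \'etale double cover, with involution
$\iota$. Mumford \cite{mu} showed that
$$\Prym:=\{L\in\Pic^{2g-2}(\tC):\Nm L\cong\omega_C\}$$
has two components, distinguished by the parity of $h^0(L)$. Each is a
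translate of an abelian variety of dimension $g-1$, on which the theta class
of $\tC$ restricts to twice a principal polarization $\xi$.

For $r\geq0$, let $G^r(\pi)$ be the scheme-theoretic preimage in
$G^r_{2g-2}(\tC)$ of the component on which $h^0(L)\equiv r+1\pmod 2$. Given
points $P_1,\dots,P_m\in\tC$ and sequences $0\leq a^i_0<\dots<a^i_r$, let
$$G^r(\pi,(P_1,a^1_\bullet),\dots,(P_m,a^m_\bullet))\subseteq G^r(\pi)$$
be the determinantal subscheme of pairs $(L,V)$ such that
\begin{equation}\label{eq:van}
\dim V(-a^i_jP_i)\geq r+1-j\quad\text{for all }i,j,
\end{equation}
where $V(-D)=V\cap H^0(L(-D))$. Its expected dimension is
$$\rho:=g-1-\binom{r+1}{2}-\sum_{i=1}^m|a^i_\bullet|,\qquad\text{where }
|a_\bullet|:=\sum_{j=0}^r(a_j-j).$$
With at most one marked point, the following is known.

\begin{thm}\label{thm:bg}
If $\pi$ and $P$ are general, the image of $G^r(\pi,(P,a_\bullet))$ in $\Prym$
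is nonempty exactly when $\rho\geq0$, and then has dimension $\rho$.
\end{thm}

Without ramification this is due to Welters \cite{we} and Bertram \cite{ber},
and the class was computed by De Concini and Pragacz \cite{dp}. The pointed
case is due to Tarasca \cite{ta}. Both dimension statements come from the
injectivity of a Petri map. Jeon \cite{je} treated the two-pointed conditions
$h^0(L(-a_jP-b_jQ))\geq r+1-j$, computing their classes and obtaining the
expected dimension from a coupled Prym-Petri map. These conditions involve a
single chain of divisors, and correspond to vexillary signed permutations.

Independent ramification conditions at several points are not of this form,
and to our knowledge they have remained open. For Jacobians, the dimension
theorem at any number of points is due to Eisenbud and Harris \cite{eh86}. The
singular locus for two points was found by Chan, Osserman and Pflueger
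\cite{cop}, and Pflueger \cite{pf} proved a versality theorem covering all
permutations. Those results concern general curves, and so do not apply to
$\tC$. We prove Prym versions of all three.

\begin{defn}
A pair $(L,V)$ satisfying \eqref{eq:van} is \textbf{tight} if equality holds
for all $i$ and all $j>0$ with $a^i_j>a^i_{j-1}+1$.
\end{defn}

\begin{thm}\label{thm:main}
Fix $g$, $r$ and the $a^i_\bullet$. Let $(\pi,P_1,\dots,P_m)$ be general, and
put $G=G^r(\pi,(P_1,a^1_\bullet),\dots,(P_m,a^m_\bullet))$.
\begin{enumerate}
\item For any $m$, the scheme $G$ is nonempty exactly when $\rho\geq0$. It is
then Cohen-Macaulay of pure dimension $\rho$.
\item If $m\leq2$, a point of $G$ is smooth if and only if it is tight.
Moreover $G$ is normal, has rational singularities, and is smooth in
codimension $2$.
\end{enumerate}
\end{thm}

For two points we can also impose conditions which mix the points and their
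conjugates.

\begin{notn}
Let $P,Q\in\tC$ have distinct images in $C$. Put $D_P(a)=aP$ if $a\geq0$, and
$D_P(a)=a\,\iota(P)$ if $a\leq0$. For $a,b\in\ZZ$, write
$$L_{a,b}=L(-D_P(a)-D_Q(b)).$$
\end{notn}

A \textbf{signed permutation} will be a bijection $w$ of $\ZZ+\frac12$ which
moves finitely many elements and satisfies $w(-i)=-w(i)$. Set
\begin{align*}
r_w(a,b)&=\#\{i>a: w(i)<-b\},\\
\ell(w)&=\#\{i<j: i+j>0,\ w(i)+w(j)<0\}.
\end{align*}
Those $w$ with $r_w(0,0)$ even form the Coxeter group of type $D_\infty$, with
length function $\ell$. Its generators are the signed transpositions
$s_0\colon\frac12\leftrightarrow-\frac32$ and
$s_i\colon i-\frac12\leftrightarrow i+\frac12$ for $i\geq1$. For such $w$, put
$$N(w)=\sum_{w=s_{i_1}\cdots s_{i_{\ell(w)}}}2^{\#\{k\,:\,i_k\geq2\}},$$
a positive integer. If $r_w(0,0)$ is odd, put $N(w)=N(w\sigma)$, where $\sigma$
exchanges $\frac12$ and $-\frac12$. Note that $\ell(w\sigma)=\ell(w)$.

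\begin{thm}\label{thm:loci}
Let $w$ be a signed permutation, and choose $n\geq g$ such that $w(i)=i$ for
$|i|>n$. If $(\pi,P,Q)$ is general, then
$$V^w_\circ:=\{L\in\Prym: h^0(L_{a,b})=r_w(a,b)\text{ for all }|a|,|b|\leq n\}$$
is nonempty exactly when $\ell(w)\leq g-1$, and is smooth of pure codimension
$\ell(w)$. Its closure $V^w$ is, locally in the smooth topology, a Schubert
variety of type $D$. In particular $V^w$ is normal and Cohen-Macaulay with
rational singularities. Its class in rational cohomology is
$$[V^w]=\frac{N(w)}{\ell(w)!}\,\xi^{\ell(w)}.$$
\end{thm}

Both theorems rest on an injectivity statement. For $L\in\Prym$, the
isomorphism $L\otimes\iota^*L\cong\omega_{\tC}$ assigns to rational sections
$s,t$ of $L$ a rational differential $s*t:=s\cdot\iota^*t$, and
$\iota^*(s*t)=t*s$. We write $\mu(s\otimes t)=s*t$ and
$s\wedge t=s\otimes t-t\otimes s$.

\begin{thm}\label{thm:petri}
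Fix $n\geq g$. If $(\pi,P,Q)$ is general, then for every $L\in\Prym$ the map
$\mu$ is injective on the subspace
$$T(L):=\sum_{|a|,|b|\leq n}H^0(L_{a,b})\wedge H^0(L_{-a,-b})
\subseteq{\textstyle\bigwedge^2}H^0(L_{-n,-n}).$$
\end{thm}

The difficulty is that $T(L)$ involves the four points
$P,\iota(P),Q,\iota(Q)$, while degeneration to a chain only controls two. We
therefore specialize to a cover which is ramified at a node, and move $P$ and
$Q$ into the two branches. Each point then collides with its conjugate. By
itself, this loses too much: the limiting vanishing conditions are one order
too weak, and $\mu$ can have a kernel on the tensors satisfying them
(Remark~\ref{rem:order}). The missing order is recovered from the gluing
condition at the node, provided that the two points are moved one after the
other. We can then use a chain of genus-$2$ curves, following the method of
Eisenbud and Harris \cite{eh83} as adapted by Welters and Pflueger.

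In \S\ref{sec:flags} we collect what we need about pairs of isotropic flags.
Theorems \ref{thm:petri}, \ref{thm:loci} and \ref{thm:main} are proved, in that
order, in \S\ref{sec:curves}. We do not determine the singular locus in
Theorem~\ref{thm:main} when $m\geq3$.

\section{Pairs of isotropic flags}\label{sec:flags}

Versal pairs of flags were introduced for the general linear group by Chan and
Pflueger \cite{cp}; see also \cite{pf}. Here we set up the orthogonal version.

\begin{sit}
Let $E$ be a vector space of dimension $2d$ with a nondegenerate symmetric form
$\beta$, and fix $0<n<d$. A \textbf{flag} is a chain
$F^n\subset\dots\subset F^{-n}$ with $\dim F^a=d-a$ and $(F^a)^\perp=F^{-a}$.
Flags form a smooth variety $\Fl$, homogeneous under $O(E)$.
\end{sit}

Identify $\bigwedge^2E$ with the dual of $\mathfrak{so}(E)$ by
$\langle X,s\wedge t\rangle=\beta(Xs,t)$. The cotangent space of $\Fl$ at $F$
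is then $\fn(F)=\sum_{|a|\leq n}F^a\wedge F^{-a}$. The conormal space at
$(F,G)$ to its $O(E)$-orbit in $\Fl\times\Fl$ is $\fn(F)\cap\fn(G)$, embedded
by $\tau\mapsto(-\tau,\tau)$.

\begin{prop}\label{prop:orbits}
\mbox{}
\begin{enumerate}
\item For any two flags,
$$\fn(F)\cap\fn(G)=\sum_{|a|,|b|\leq n}(F^a\cap G^b)\wedge(F^{-a}\cap G^{-b}).$$
\item Let $w$ be a signed permutation with $w(i)=i$ for $|i|>n$. The pairs with
$\dim F^a\cap G^b=r_w(a,b)$ for all $|a|,|b|\leq n$ form a single orbit $O_w$,
of codimension $\ell(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Bruhat decomposition there is a basis $e_i$, indexed by the
half-integers with $|i|<d$, such that $\beta(e_i,e_j)=\delta_{i,-j}$ and every
$F^a$ and $G^b$ is spanned by basis vectors. Both $\fn(F)$ and $\fn(G)$ are
spanned by some of the $e_i\wedge e_j$, which gives (1).

The numbers $\dim F^a\cap G^b$ determine how many basis vectors occur at each
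pair of levels, so they determine the orbit. The pair
$$F^a=\langle e_i:i>a\rangle,\qquad G^b=\langle e_i:w(i)<-b\rangle$$
realizes $r_w$. For this pair, $e_i\wedge e_j$ lies in $\fn(F)\cap\fn(G)$
exactly when $|i|,|j|<n$, $i+j>0$ and $w(i)+w(j)<0$. The first condition follows
from the other two, so the codimension is $\ell(w)$.
\end{proof}

The preimage of $\overline{O}_w$ among pairs of complete isotropic flags is the
family of Schubert varieties of codimension $\ell(w)$ indexed by $w$. Schubert
varieties are normal and Cohen-Macaulay with rational singularities
\cite[Chapter 3]{bk}.

\begin{defn}
Let $S$ be a smooth variety, carrying an orthogonal bundle of rank $2d$ with two
flags of subbundles $F,G$. The pair is \textbf{versal} if the induced map from
the bundle of orthogonal frames to $\Fl\times\Fl$ is smooth.
\end{defn}

The fiber directions of the frame bundle map onto the tangent spaces of the
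orbits. Versality therefore means that at each point of $S$ the natural map
\begin{equation}\label{eq:conormal}
\fn(F)\cap\fn(G)\longrightarrow T^*S
\end{equation}
is injective. Suppose that along a tangent vector the bundle is trivialized so
that $F$ is constant. Let $s\in F^a\cap G^b$ and $t\in F^{-a}\cap G^{-b}$, and
let $s+\epsilon\dot s$ lie in the deformed $G^b$. Then the image of $s\wedge t$
under \eqref{eq:conormal} takes the value $\beta(\dot s,t)$ on this tangent
vector.

\begin{prop}\label{prop:model}
Let $(F,G)$ be versal on $S$, and let $a_\bullet,b_\bullet$ be strictly
increasing sequences of $r+1$ nonnegative integers less than $n$. Let $\Gamma$
be the scheme over $S$ of subspaces $V\subseteq F^0\cap G^0$ of dimension $r+1$
with
$$\rk(V\to F^0/F^{a_j})\leq j,\qquad \rk(V\to G^0/G^{b_j})\leq j
\qquad(0\leq j\leq r).$$
If nonempty, $\Gamma$ has pure dimension
$\dim S-\binom{r+1}2-|a_\bullet|-|b_\bullet|$. It is normal, has rational
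singularities, and is smooth in codimension $2$. A point is smooth if and only
if the first inequality is an equality for each $j>0$ with $a_j>a_{j-1}+1$, and
the second is an equality for each $j>0$ with $b_j>b_{j-1}+1$.
\end{prop}

\begin{proof}
The assertions are local in the smooth topology, so we may take
$S=\Fl\times\Fl$. Put $k=r+1$. The scheme $Y$ of triples $(V,F^0,G^0)$ with
$V\subseteq F^0\cap G^0$ fibers over the Grassmannian of isotropic $k$-planes.
The fiber is the square of the variety of maximal isotropic subspaces of
$V^\perp/V$. So $Y$ is smooth, of dimension
$$k(2d-k)-\binom{k+1}2+2\binom{d-k}2=2\binom d2-\binom k2.$$

Over a point of $Y$, we must choose a partial flag in $F^0$ and, independently,
one in $G^0$, each subject to its rank conditions. The group $\GL(F^0)$ maps
smoothly to the variety of partial flags by $h\mapsto hF^\bullet$, and to
$\Gr(k,F^0)$ by $h\mapsto h^{-1}V$. Under these maps the first set of
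conditions corresponds to the Schubert variety
$\Sigma_{a_\bullet}\subseteq\Gr(k,d)$ of codimension $|a_\bullet|$. Thus
$\Gamma$ has the stated dimension, and is locally
$\Sigma_{a_\bullet}\times\Sigma_{b_\bullet}$ in the smooth topology.

The smooth locus of $\Sigma_{a_\bullet}$ is given by the stated equalities
\cite[Proposition 2.5]{cop}. If the $j$th one fails, the actual sequence
$a'_\bullet$ satisfies $a'_{j-1}\geq a_j\geq a_{j-1}+2$ and $a'_j\geq a_j+1$.
This happens in codimension at least $3$.
\end{proof}

\begin{prop}\label{prop:class}
Let $(F,G)$ be versal on a projective variety $S$. Suppose that in rational
cohomology all the line bundles $F^a/F^{a+1}$ and $G^b/G^{b+1}$ have trivial
Chern class, and that $c(E-F^0-G^0)=e^{2\xi}$. Then for $w$ as in
Proposition~\ref{prop:orbits}, the locus where $(F,G)\in\overline O_w$ has
class $N(w)\xi^{\ell(w)}/\ell(w)!$ on each component of $S$ where
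$\dim F^0\cap G^0\equiv r_w(0,0)\pmod 2$.
\end{prop}

\begin{proof}
If $r_w(0,0)$ is odd, replace $F^0$ by the other maximal isotropic subbundle
containing $F^1$. This replaces $w$ by $w\sigma$ and preserves the hypotheses.
So we may assume that $r_w(0,0)$ is even. After pulling back to a flag bundle,
we may also complete both flags.

We use the degeneracy locus formula in type $D$ \cite{imn,af}. It expresses the
class as the double Schubert polynomial of $w$. This is a polynomial in the
Chern classes of $F^{i-1}/F^i$ and $G^{i-1}/G^i$ for $1\leq i\leq n$. Its
coefficients lie in the ring of Schur $P$-functions, which are evaluated by
$\sum_kq_k\mapsto c(E-F^0-G^0)$. Its constant term is the Stanley symmetric
function $E_w(z_1,z_2,\dots)$ of Billey and Haiman \cite{bh}. By their formula
for $E_w$ as a sum over reduced words, the coefficient of
$z_1\cdots z_{\ell(w)}$ in $E_w$ is $N(w)$.

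Under our hypotheses only the constant term survives. We have
$\sum_kq_k=\exp(2\sum_{k\text{ odd}}p_k/k)$, so the evaluation sends $p_1$ to
$\xi$ and the other power sums to $0$. It therefore sends a symmetric function
of degree $\ell$ to $\xi^\ell/\ell!$ times its coefficient of
$z_1\cdots z_\ell$.
\end{proof}

\section{Linear series on double covers}\label{sec:curves}

We first construct the flags, using Mumford's residue pairing \cite{mu}.

\begin{sit}\label{sit:prym}
Fix $(\pi,P,Q)$ and $n\geq g$. For $L\in\Prym$, let $H_P$ be the
$2n$-dimensional space of sections of $L(n\iota(P))/L(-nP)$. It has the
nondegenerate symmetric form
$$\beta_P(s,t)=\Res_P(s*t)+\Res_{\iota(P)}(s*t).$$
Let $A^a\subseteq H_P$ be the image of $L(-D_P(a))$, so that
$(A^a)^\perp=A^{-a}$. Define $H_Q$, $\beta_Q$ and $B^b$ in the same way at $Q$.

By Riemann-Roch, $\Lambda=H^0(L_{-n,-n})$ has dimension $2n$. It embeds in
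$H_P\oplus H_Q$ because $\deg L_{n,n}<0$, and it is isotropic by the residue
theorem. Put
$$E=H_P\oplus H_Q\oplus H_Q,\qquad\beta=\beta_P\oplus\beta_Q\oplus(-\beta_Q),$$
$$F^a=A^a\oplus\Delta,\qquad G^b=\Lambda\oplus B^b,$$
where $\Delta$ is the diagonal in the last two summands. These are flags with
$d=3n$, and
\begin{equation}\label{eq:intersect}
F^a\cap G^b=H^0(L_{a,b}).
\end{equation}

To globalize, take a Poincar\'e bundle $\sL$ on $\tC\times\Prym$ which is
algebraically trivial on $\{P\}\times\Prym$. Its norm differs from $\omega_C$ by
an algebraically trivial line bundle on $\Prym$. Twisting by a square root
removes this difference, and we obtain an orthogonal bundle with two flags.
\end{sit}

\begin{prop}\label{prop:versal}
If $\mu$ is injective on $T(L)$ for all $L\in\Prym$, then the flags of
Situation~\ref{sit:prym} are versal.
\end{prop}

\begin{proof}
By \eqref{eq:intersect} and Proposition~\ref{prop:orbits}, we have
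$\fn(F)\cap\fn(G)=T(L)$. The cotangent space of $\Prym$ is the space
$H^0(\omega_{\tC})^-$ of anti-invariant differentials, and $\mu$ maps $T(L)$
into it. We check that \eqref{eq:conormal} is a nonzero multiple of $\mu$.

Choose a point $z$ lying over neither $\pi(P)$ nor $\pi(Q)$. A tangent vector
$\zeta\in H^1(\sO_{\tC})^-$ is represented by Laurent tails $f$ at $z$ and
$\iota(z)$ with $\iota^*f=-f$. The corresponding deformation reglues $L$ at these
two points by $1+\epsilon f$. This preserves $*$, and leaves $H_P$, $H_Q$ and
their flags constant. A section $s\in\Lambda$ deforms to $s+\epsilon\dot s$,
where $\dot s$ is a rational section of $L_{-n,-n}$ whose only principal parts
are those of $fs$ at $z$ and $\iota(z)$. For $s\in H^0(L_{a,b})$ and
$t\in H^0(L_{-a,-b})$, the residue theorem gives
$$\beta(\dot s,t)=-(\Res_z+\Res_{\iota(z)})(f\cdot s*t)
=-\tfrac12\langle\zeta,\mu(s\wedge t)\rangle.\qedhere$$
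\end{proof}

We now turn to ramified covers. Until the end of the proof of
Theorem~\ref{thm:petri}, curves may be defined over any algebraically closed
extension of $\CC$.

\begin{notn}
Let $W$ be a finite-dimensional space of rational sections of a line bundle on a
smooth curve, and let $\tau\in W\otimes W$. Using a local coordinate $u$ and a
trivialization at a point $x$, expand $\tau=\sum\tau_{ab}u^a\otimes u^b$. Set
$$\ord_x\tau=\min\{a+b:\tau_{ab}\neq0\}.$$
This does not depend on the choices.
\end{notn}

Let $X$ be a smooth projective curve with an involution $\iota$ having exactly
two fixed points $x,y$. An isomorphism
\begin{equation}\label{eq:log}
M\otimes\iota^*M\cong\omega_X(x+y)
\end{equation}
defines $*$ and $\mu$ on rational sections of a line bundle $M$, as before.

\begin{defn}
We call $(X,\iota,x,y)$ \textbf{good} if the following holds for every $M$
satisfying \eqref{eq:log}. If $\tau\in\bigwedge^2H^0(X\smallsetminus\{x,y\},M)$
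has $\ord_x\tau\geq0$, $\ord_y\tau\geq1$ and $\mu(\tau)=0$, then $\tau=0$.
\end{defn}

\begin{prop}\label{prop:genus2}
If $X$ has genus $2$ and $x-y$ is not torsion, then $(X,\iota,x,y)$ is good.
\end{prop}

\begin{proof}
The quotient $X/\iota$ has genus $1$, so $\omega_X\cong\sO(x+y)$ and
$\deg M=2$. If $M\cong\sO(ax+by)$ for some $a,b$, then \eqref{eq:log} shows that
$(2a-2)(x-y)\sim0$. In that case $a=b=1$ and $M\cong\omega_X$.

For $c\in\ZZ$, consider the degree-$1$ bundle $M_c=M(-(c+1)x+cy)$, and call $c$
\emph{special} if $M_c$ is effective. The $M_c$ are pairwise nonisomorphic. By
\eqref{eq:log} we have $M_{-c-1}\cong\omega_X\otimes\iota^*M_c^{-1}$, so $-c-1$
is special whenever $c$ is.

We claim that there is at most one such pair. Suppose that $M_c\cong\sO(z)$ and
$M_{c'}\cong\sO(z')$ with $c\neq c'$. The class of $z-z'$ is a multiple of $x-y$,
hence is $\iota$-invariant. So $z+\iota(z')\sim z'+\iota(z)$. If these divisors
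are distinct, they are canonical. If they are equal, then $z\neq z'$ forces
$\{z,z'\}=\{x,y\}$, and again they are canonical. Thus
$M_{c'}\cong\omega_X\otimes\iota^*M_c^{-1}$ and $c'=-c-1$, as claimed.

Now let $\tau$ be skew, with $\ord_x\tau\geq0$ and $\ord_y\tau\geq1$. Expand it
in a basis adapted to the vanishing filtrations at both $x$ and $y$. Then $\tau$
is a combination of terms $s\wedge t$, where the orders $(a,b)$ of $s$ and
$(a',b')$ of $t$ at $(x,y)$ satisfy $a+a'\geq0$ and $b+b'\geq1$. Exchanging $s$
and $t$ if needed, we have $a+b\geq1$. Hence $s\in H^0(M_c)$ with $c=a-1$.

Suppose first that $M\not\cong\omega_X$. Then $a+b=1$, so
$t\in H^0(M_{-c-1}(x))$. Write $M_c\cong\sO(z)$ and $M_{-c-1}\cong\sO(z')$. By
the first paragraph, neither $z$ nor $z'$ lies in $\{x,y\}$. In particular
$h^0(\sO(z'+x))=1$, so $t$ spans $H^0(M_{-c-1})$. By the claim, $\tau$ is a
multiple of this one tensor $s\wedge t$. The function $s/t$ has order $2c+1$ at
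$x$.

Suppose next that $M\cong\omega_X$. The special integers are $0$ and $-1$, so
$s$ is the differential with divisor $x+y$, and
$t\in H^0(\omega_X(x))=H^0(\omega_X)$. So $\tau$ is a multiple of $s\wedge t$ for
a basis $s,t$ of $H^0(\omega_X)$. The function $s/t$ has order $1$ at $x$.

The equation $\mu(s\wedge t)=0$ says that $s/t$ is $\iota$-invariant. An
invariant function has even order at $x$. So in both cases $\mu(\tau)=0$ implies
$\tau=0$.
\end{proof}

The next proof is the chain argument of \cite{eh83}, in the form given in
\cite[\S2]{pf}, applied to skew tensors.

\begin{prop}\label{prop:chain}
For each $h\geq1$ there is a good $(X,\iota,x,y)$, over an algebraically closed
extension of $\CC$, with $X/\iota$ of genus $h$.
\end{prop}

\begin{proof}
A double cover of an elliptic curve, branched at two points whose difference is
not torsion, satisfies the hypotheses of Proposition~\ref{prop:genus2}. Glue $h$
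such curves into a chain at their fixed points. The result is an admissible
double cover, so it can be smoothed over $\CC[[q]]$ together with its involution
\cite[\S4]{hm}. The two remaining fixed points extend to fixed sections $x,y$. We
show that the geometric generic fiber is good.

Suppose that $(M,\tau)$ is a counterexample. Make a finite base change so that it
is defined over the fraction field of a complete discrete valuation ring $R$,
with uniformizer again called $q$, and resolve the total space minimally. The
special fiber is now a chain $Z_1,\dots,Z_l$ of genus-$2$ curves and rational
curves, each preserved by $\iota$. Let $x_i,y_i$ be the fixed points of $Z_i$,
with $y_i$ glued to $x_{i+1}$.

Extend $M$ to a line bundle $\sM$ of degree $2$ on the genus-$2$ components and
degree $0$ on the others. Then $\sM\otimes\iota^*\sM$ and $\omega(x+y)$ have the
same multidegree. So after scaling, \eqref{eq:log} extends over $R$. It restricts
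to an isomorphism of the same kind on each $(Z_i,x_i,y_i)$.

Choose a finite-dimensional space $W$ of sections, regular away from $x$ and $y$,
with $\tau\in W\otimes W$. Let $W_i\subset W$ be the lattice of sections with no
pole along $Z_i$. Let $\nu_i$ be the largest integer with
$\tau\in q^{\nu_i}W_i\otimes W_i$, and let $\tau_i$ be the restriction of
$q^{-\nu_i}\tau$ to $Z_i$. Then $\tau_i$ is nonzero and skew, is regular away from
$x_i$ and $y_i$, and satisfies $\mu(\tau_i)=0$.

By the theory of elementary divisors, there is a basis $t_j$ of $W_i$ such that
the $q^{-e_j}t_j$ form a basis of $W_{i+1}$. The restriction of $t_j$ to $Z_i$ has
order at least $e_j$ at $y_i$. If $t_j\otimes t_k$ occurs in $\tau_i$, then
$\nu_i+e_j+e_k\geq\nu_{i+1}$. This proves the first of the inequalities
\begin{equation}\label{eq:node}
\ord_{y_i}\tau_i\geq\nu_{i+1}-\nu_i,\qquad
\ord_{x_{i+1}}\tau_{i+1}\geq\nu_i-\nu_{i+1},
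\end{equation}
and the second follows by symmetry.

If $\ord_{x_i}\tau_i\geq0$, then $\ord_{y_i}\tau_i\leq0$. In genus $2$ this is
Proposition~\ref{prop:genus2}, and in genus $0$ it is clear because $\tau_i$ is a
Laurent polynomial in two variables. By \eqref{eq:node} we then get
$\ord_{x_{i+1}}\tau_{i+1}\geq0$. Specializing the condition at $x$ gives
$\ord_{x_1}\tau_1\geq0$, so by induction $\ord_{y_l}\tau_l\leq0$. This contradicts
the specialization of $\ord_y\tau\geq1$.
\end{proof}

We can now return to \'etale covers.

\begin{proof}[Proof of Theorem \ref{thm:petri}]
Say that a tensor is \emph{coupled at $P$} if its image in $H_P\otimes H_P$ lies
in $\sum_aA^a\otimes A^{-a}$, and similarly at $Q$. Call a nonzero
$\tau\in\bigwedge^2H^0(L_{-n,-n})$ \emph{bad} if it is coupled at both points and
$\mu(\tau)=0$. Elements of $T(L)$ are coupled at both points, so it suffices to
exclude bad tensors.

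These are closed conditions in families, and $\Prym$ is proper. So the triples
$(\pi,P,Q)$ which admit a bad tensor form a closed subset of their moduli space.
That space is irreducible. It is therefore enough to find one triple without bad
tensors, over any algebraically closed extension of $\CC$.

Take a good $(X,\iota,x,y)$ over a field $K_0$, with $X/\iota$ of genus $g-1$.
Choose local coordinates $u$ at $x$ and $v$ at $y$ which are negated by $\iota$.
Put
$$K_1=\overline{K_0((\gamma))},\qquad K_2=\overline{K_1((\delta))},\qquad
K_3=\overline{K_2((q))}.$$
Let $P\in X(K_1)$ be the point $u=\gamma$, and let $Q\in X(K_2)$ be the point
$v=\delta$. Gluing $x$ to $y$ gives an admissible double cover over $K_2$. It has
a smoothing over $K_2[[q]]$ whose generic fiber is a connected \'etale double
cover of a curve of genus $g$ \cite{bea}. Extend $P$ and $Q$ to sections. Suppose
that the resulting triple over $K_3$ has a bad tensor $\tau$, for some
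$L\in\Prym$. We specialize three times. At each step, $R$ denotes the valuation
ring of a finite extension over which the current data are defined.

\smallskip
\emph{Step 1: $q\to0$.} Resolve the total space over $R$ minimally. The special
fiber is the union of $X$ and a possibly empty chain of rational curves joining
$x$ to $y$. The involution preserves each component, and negates both branch
coordinates at each node.

Extend $L$ to a line bundle $\sM$. Then $*$ gives an isomorphism
$\sM\otimes\iota^*\sM\cong\omega(D)$ with $D$ vertical. Consider a node with
coordinates $u',v'$, whose branches have multiplicities $c,c'$ in $D$. If $e$ is
a local generator of $\sM$, then $e*e$ is a unit times
$(u')^{-c}(v')^{-c'}du'/u'$. Since $e*e$ is $\iota$-invariant, $c+c'$ is even.
So all multiplicities in $D$ have the same parity. After rescaling $*$ they are
even, and after twisting $\sM$ by $-D/2$ we have $D=0$.

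It follows that $\sM$ is trivial on the rational chain, and that $M=\sM|_X$
satisfies \eqref{eq:log}. The gluing along the chain is an isomorphism of fibers
$\lambda\colon M_x\to M_y$. Since sections of the dualizing sheaf have opposite
residues, it satisfies
\begin{equation}\label{eq:glue}
\Res_y(\lambda e*\lambda e)=-\Res_x(e*e)\qquad(e\in M_x).
\end{equation}
The sections of $\sM(n\iota(P)+n\iota(Q))$ on the special fiber form the space
$$W=\{s\in H^0(X,M(n\iota(P)+n\iota(Q))): s(y)=\lambda s(x)\}.$$
Scaling and reducing $\tau$, we obtain over $K_2$ a nonzero
$\tau\in\bigwedge^2W$ which is coupled at $P$ and $Q$ and satisfies
$\mu(\tau)=0$.

\smallskip
\emph{Step 2: $\delta\to0$.} The bundle $M$ extends over $X_R$, and after scaling
so does \eqref{eq:log}. Both sides of \eqref{eq:glue} are then given by
unimodular quadratic forms of rank one, so $\lambda$ is an isomorphism over $R$.
Let $U=H^0(X_R,M(n\iota(P)+n\iota(Q)))$. Scale $\tau$ so that it lies in
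$U\otimes U$ and has nonzero reduction.

Trivialize $M$ near $y$, and put
$$f_a=(v-\delta)^a\quad(a\geq0),\qquad f_a=(v+\delta)^a\quad(-n\leq a<0).$$
Every element of $(v+\delta)^{-n}R[[v]]$ has a unique expansion
$\sum_{a\geq-n}c_af_a$ with $c_a\in R$, and $f_a$ reduces to $v^a$. Write
$\tau=\sum\tau_{ab}f_a\otimes f_b$ with $\tau_{ab}\in R$. Being coupled at $Q$
means that
\begin{equation}\label{eq:coupled}
\tau_{ab}=0\quad\text{for }a+b<0.
\end{equation}

Now evaluate the second factor of $\tau$ at $y$. Because
$\tau\in W\otimes W$, the result is a unit times the evaluation at $x$. The
latter lies in $U$, since the section $x$ is disjoint from $\iota(P)$ and
$\iota(Q)$ over $R$. We have $f_b(0)=\pm\delta^b$, so the coefficient of $f_a$
gives
$$\sum_{b\geq-a}\pm\tau_{ab}\delta^b\in R\qquad(1\leq a\leq n).$$
Multiplying by $\delta^a$ shows that $\tau_{a,-a}\in\delta R$. Skew-symmetry gives
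$\tau_{-a,a}\in\delta R$ and $\tau_{00}=0$. Together with \eqref{eq:coupled}, this
shows that the reduction of $\tau$ has order at least $1$ at $y$.

We thus obtain over $K_1$ a nonzero
$\tau\in\bigwedge^2H^0(X,M(n\iota(P)+ny))$ which is coupled at $P$, with
$\ord_y\tau\geq1$ and $\mu(\tau)=0$.

\smallskip
\emph{Step 3: $\gamma\to0$.} Extend $M$ and \eqref{eq:log}, and scale $\tau$, as
in Step 2. Expand at $x$ in the same way, with $u,\gamma$ in place of $v,\delta$.
The analogue of \eqref{eq:coupled} shows that the reduction of $\tau$ has order at
least $0$ at $x$. It is a nonzero element of $\bigwedge^2H^0(X,M(nx+ny))$ over
$K_0$. It still has order at least $1$ at $y$, and is still killed by $\mu$. This
contradicts the goodness of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loci}]
By Theorem~\ref{thm:petri} and Proposition~\ref{prop:versal}, the flags of
Situation~\ref{sit:prym} are versal. By \eqref{eq:intersect}, $V^w_\circ$ is the
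locus where $(F,G)\in O_w$. Smooth maps are open, so $V^w$ is the locus where
$(F,G)\in\overline O_w$. The statements on codimension and singularities now
follow from Proposition~\ref{prop:orbits} and the paragraph after it.

The bundles $H_P$ and $H_Q$ are filtered by the $A^a$ and $B^b$, with
algebraically trivial quotients. The Picard bundle $\Lambda$ has total Chern class
$e^{-\theta}=e^{-2\xi}$ \cite[\S VII.4]{acgh}. So $c(E-F^0-G^0)=e^{2\xi}$, and
Proposition~\ref{prop:class} gives the class. This class is nonzero when
$\ell(w)\leq g-1$. In that case $V^w$ is nonempty, and hence so is $V^w_\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $m\leq2$. Adding points with trivial conditions, we may assume that
$m=2$, and we write the data as $(P,a_\bullet)$ and $(Q,b_\bullet)$. Take $n$
large. The scheme $G^r(\pi)$ parametrizes subspaces $V\subseteq\Lambda$ which map
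to zero in $H_P/A^0\oplus H_Q/B^0$, that is, subspaces of $F^0\cap G^0$. For
$a\geq0$, the map $V\to F^0/F^a$ is restriction to $aP$, and similarly at $Q$. So
$G$ is the scheme $\Gamma$ of Proposition~\ref{prop:model}, over the appropriate
component of $\Prym$. This proves (2) and the dimension statement for $m\leq2$. In
particular $G^r(\pi)$ is smooth.

For nonemptiness, define a signed permutation $w$ as follows. Put
$$w(a_j+\tfrac12)=-(b_{r-j}+\tfrac12)\qquad(0\leq j\leq r).$$
Let $I=\{a_j+\frac12\}$, and let $J$ be the set of other positive half-integers.
Let $w$ map $J$ increasingly onto the positive half-integers other than the
$b_j+\frac12$. Note that $w$ is also increasing on $I$. The pairs counted by
$\ell(w)$ are of three kinds: $\binom{r+1}2$ pairs within $I$, then $|a_\bullet|$
pairs with one member in $I$ and one in $-J$, and $|b_\bullet|$ pairs with one
member in $I$ and one in $J$. Hence $\ell(w)=g-1-\rho$. If $\rho\geq0$,
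Theorem~\ref{thm:loci} provides some $L\in V^w_\circ$. The values $r_w(a,0)$ and
$r_w(0,b)$ show that $h^0(L)=r+1$, with vanishing sequences $a_\bullet$ at $P$ and
$b_\bullet$ at $Q$.

Now let $m$ be arbitrary. We bound the dimension using the Wronskian, as Eisenbud
and Harris do in \cite{eh86}. Fix general $\pi$ and $P$. In
$G^r(\pi)\times\tC^m$, consider the closed subset on which the Wronskian divisor of
$V$ contains $\sum_i|a^i_\bullet|P_i$. Its fiber over $(P,\dots,P)$ is the union of
the finitely many $G^r(\pi,(P,c_\bullet))$ with $c_r\leq2g-2$ and
$|c_\bullet|\geq\sum_i|a^i_\bullet|$. By the case $m=1$, this fiber has dimension
at most $\rho$, and is empty if $\rho<0$. By properness the same is true of the
general fiber, which contains $G$.

Locally on the smooth variety $G^r(\pi)$, taking jets of high order at the $P_i$
gives a map to a product of Grassmannians. The scheme $G$ is the preimage of a
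product of Schubert varieties, which is Cohen-Macaulay of codimension
$\sum_i|a^i_\bullet|$. Every component of $G$ therefore has dimension at least
$\rho$. So the codimension is the expected one, and $G$ is Cohen-Macaulay.

Finally, suppose that $\rho\geq0$, and let $\sV$ be the tautological bundle on
$G^r(\pi)$. The jet bundles have trivial rational Chern classes. By the
Kempf-Laksov formula \cite{kl}, the class of $G^r(\pi,(P,c_\bullet))$ is therefore
the Schur polynomial $s_{c_\bullet}(\sV^\vee)$ of the partition with parts
$c_j-j$. By the Littlewood-Richardson rule, $\prod_is_{a^i_\bullet}(\sV^\vee)$ is a
nonempty sum of classes $s_{c_\bullet}(\sV^\vee)$ with
$|c_\bullet|=\sum_i|a^i_\bullet|$. By the case $m=1$, each of these is the class of
a nonzero effective cycle on the projective variety $G^r(\pi)$. So the product is
nonzero, and the $m$ loci $G^r(\pi,(P_i,a^i_\bullet))$ have a common point.
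\end{proof}

\begin{rem}\label{rem:order}
The order gained in Step 2 is essential. In the setting of
Proposition~\ref{prop:genus2}, take $M$ with no special integers. For each $a$
there is a section $t_a$ with orders $(a,-a)$ at $(x,y)$. The tensors
$t_a\wedge t_{-a}$ with $a\geq1$ are linearly independent and have order $0$ at
both points. They all map to the one-dimensional space $H^0(\omega_X)^-$. So
Proposition~\ref{prop:genus2} would be false with $\ord_y\tau\geq0$ in place of
$\ord_y\tau\geq1$.
\end{rem}

\begin{ex}
Take $g=4$, $r=1$ and $a_\bullet=b_\bullet=(0,2)$, so that $\rho=0$. We are
counting Prym pencils which ramify at two given general points. The signed
permutation in the proof of Theorem~\ref{thm:main} is $w=s_0s_2s_0=s_2s_0s_2$, so
there are $N(w)=2+4=6$ such pencils, each of multiplicity one. As a check,
$G^1(\pi)$ is the theta divisor of the three-dimensional Prym variety, and $\mu$
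identifies $\det\sV$ with its conormal bundle. Each ramification condition
therefore has class $\xi$, and $\xi^3=6$.
\end{ex}

\end{document}
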